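\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the possible spectra of subordinate perturbations of self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subordinate non-self-adjoint perturbation can move the eigenvalues of a self-adjoint operator
with compact resolvent very far, and can even remove all of them. The comparison theorem of
A.S. Markus and V.I. Matsaev (1982) gives necessary conditions on the perturbed spectrum.
We prove that these conditions are also sufficient. This solves the inverse eigenvalue problem for
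bounded, for $p$-subordinate and for relatively compact perturbations of an arbitrary positive
operator with discrete spectrum. We also determine when the spectrum can be made empty and when
the root vectors can be made incomplete, and we find the distance from a Hermitian matrix to the
matrices with a prescribed spectrum, up to a factor independent of the dimension.
\end{abstract}

\section{Introduction}

Let $A=A^*\ge I$ be an operator with compact resolvent in an infinite dimensional complex Hilbert
space $\mathcal H$, and let $a_1\le a_2\le\cdots$ be its eigenvalues. By a \emph{gauge} we mean a
continuous concave function $\delta:[0,\infty)\to(0,\infty)$ such that $\delta(r)/r\to0$ as
$r\to\infty$. Every gauge satisfies
\begin{equation}\label{gauge}
\delta(r)\le\delta(s)\le\frac sr\,\delta(r),\qquad 0<r\le s .
\end{equation}
An operator $B$ is \emph{$\delta$-subordinate} to $A$ if $B=V\delta(A)$ with a bounded $V$.
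The gauge $\delta=1$ gives the bounded operators, and $\delta(r)=1+r^p$, $0<p<1$, gives the
$p$-subordinate ones. The operator $A+B$ with domain $\Dom A$ is closed and has compact resolvent.

A \emph{list} is a finite, countable or empty family of complex numbers, with repetitions allowed
and the order disregarded. We write $\Spec(T)$ for the list of eigenvalues of $T$, repeated
according to their algebraic multiplicities. For a list $\Lambda$, put
$$
N(r,\Lambda):=\#\{\lambda\in\Lambda:\ \re\lambda\le r\},
$$
and let
$$
N(r,A):=\#\{i:\ a_i\le r\},\qquad \nu(r,h):=\#\{i:\ |a_i-r|\le h\}.
$$

The study of $\Spec(A+B)$ goes back to M.V. Keldysh \cite{Kel}; see \cite{GK,Mar,Shk} for
accounts of the theory. The basic quantitative result is the comparison theorem of Markus and
Matsaev \cite{MM}. For $p$-subordinate $B$, the eigenvalues of $A+B$ lie in a parabolic
neighbourhood of the positive half-line, and their counting function differs from $N(r,A)$ by
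$O(\nu(r,Cr^p))$.

We are concerned with the inverse problem: \emph{given $A$ and $\delta$, which lists are spectra
of $\delta$-subordinate perturbations of $A$?} A diagonal perturbation can move each $a_i$ by
$O(\delta(a_i))$, but much more can happen. W. Kahan \cite{K1,K2} found that a perturbation of norm
one can move an eigenvalue of an $n\times n$ Hermitian matrix by a distance of order $\log n$, and
that this order cannot be exceeded (see also \cite{P}). Matsaev and E.Z. Mogul'skii \cite{MMo}
showed that, for suitable $A$, a relatively compact perturbation can leave no spectrum at all.
A. Baranov and D. Yakubovich \cite{BY} described the spectra that can be removed by a singular
perturbation of rank one. As far as I know, the inverse problem itself has remained open even for
bounded $B$. Our main result solves it, with no assumption on the growth, the separation or the
multiplicities of the $a_i$.

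\begin{theorem}\label{Main}
Let $\delta$ be a gauge and $\Lambda$ be a list. There exists a $\delta$-subordinate operator $B$
with $\Spec(A+B)=\Lambda$ if and only if there is $C\ge1$ such that
\begin{equation}\label{strip}
|\im\lambda|\le C\delta(|\re\lambda|),\qquad\lambda\in\Lambda,
\end{equation}
and
\begin{equation}\label{count}
|N(r,\Lambda)-N(r,A)|\le C\,\nu\big(r,C\delta(r)\big)\quad\mbox{for all sufficiently large } r .
\end{equation}
\end{theorem}

The necessity is essentially the theorem of Markus and Matsaev. The sufficiency is new. Its proof
is uniform enough to give a result on matrices that contains no logarithmic factor.

\begin{theorem}\label{Matrix}
Let $A$ be a Hermitian $n\times n$ matrix and $\Lambda$ be a list of $n$ numbers. Let
$\rho(A,\Lambda)$ be the infimum of all $h>0$ such that
$$
|\im\lambda|\le h\ \ (\lambda\in\Lambda),\qquad
|N(r,\Lambda)-N(r,A)|\le2\nu(r,h)\ \ (r\in\mathbb R).
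$$
Then, with an absolute constant $c$,
$$
c^{-1}\rho(A,\Lambda)\le\min\{\|B\|:\ \Spec(A+B)=\Lambda\}\le c\,\rho(A,\Lambda).
$$
\end{theorem}

For $\Lambda=\{0,\dots,0\}$ the minimum is the distance from $A$ to the nilpotent matrices; see
\cite{H} for recent work on that distance.

\begin{corollary}\label{Cor}
{\rm (a)} There exists a $\delta$-subordinate $B$ with $\Spec(A+B)=\emptyset$ if and only if,
for some $C$ and all sufficiently large $r$,
$$
N(r+C\delta(r),A)\ge2N(r,A).
$$
{\rm (b)} A list $\Lambda$ is the spectrum of $(I+S)A$ for some compact $S$ if and only if, for
every $\varepsilon>0$, one has $|\im\lambda|\le\varepsilon\re\lambda$ for all but finitely many
$\lambda\in\Lambda$, and
$$
|N(r,\Lambda)-N(r,A)|\le2\nu(r,\varepsilon r)\quad\mbox{for all sufficiently large } r .
$$
\end{corollary}

Incompleteness of the root vectors is governed by a weaker condition than the one in (a). Put
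$s(r):=\int_0^r dt/\delta(t)$.

\begin{theorem}\label{Complete}
There exists a $\delta$-subordinate $B$ such that the root vectors of $A+B$ are not complete in
$\mathcal H$ if and only if, for some $C\ge1$ and all sufficiently large $r$,
\begin{equation}\label{expo}
\nu\big(r,C\delta(r)\big)\ge e^{s(r)/C}.
\end{equation}
\end{theorem}

The corresponding completeness question for the class of all relatively compact perturbations was
treated by Matsaev and Mogul'skii \cite{MMo}. Theorem \ref{Complete} is a counterpart for a
fixed gauge.

\section{Auxiliary results}

Below, $c_0,c_1$ are absolute constants. The first proposition is classical in substance. Its proof
uses the artificial gap method of \cite{MM}, and we include it because we need uniform constants.

\begin{proposition}\label{direct}
Let $A$ be a self-adjoint operator, bounded below and with compact resolvent, in a space of finite
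or infinite dimension. Let $r\in\mathbb R$, $h>0$ and
\begin{equation}\label{relb}
\|Bu\|\le h\|u\|+\tfrac1{100}\|(A-r)u\|,\qquad u\in\Dom A .
\end{equation}
Put $T:=A+B$ and $m:=\nu(r,100h)$. Then the following hold.
\begin{enumerate}
\item[\rm(i)] $\|(T-r-iy)^{-1}\|\le3/|y|$ for real $y$ with $|y|\ge2h$. The half-plane
$\re z\le r$ contains finitely many eigenvalues of $T$, and $\|(T-z)^{-1}\|\to0$ as $z\to\infty$
in this half-plane.
\item[\rm(ii)] $|N(r,\Spec(T))-N(r,A)|\le c_0m$.
\item[\rm(iii)] If $\|u\|=\|f\|=1$ and $F(z):=((T-z)^{-1}u,f)$ extends to an entire function,
then $h|F(r+iy)|\le e^{c_0m}$ for $|y|\le2h$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $r=0$ and $h=1$. If $|y|\ge2$, then $\|B(A-iy)^{-1}\|\le0.51$, which gives the
first estimate in (i).

Let $K$ be the function of $A$ equal to $100$ on $(0,100]$, to $-100$ on $[-100,0]$ and to $0$
elsewhere. It has rank $m$. The operator $A_0:=A+K$ has no spectrum in $(-100,100)$,
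$N(0,A_0)=N(0,A)$, and $\|Bu\|\le\frac1{50}\|A_0u\|$. If $R\ge1000$ is large enough, then
$|a-z|\ge\max\{|a|/2,|z|/3\}$ for all eigenvalues $a$ of $A_0$ and all $z$ in
$$
\Omega:=\{|\re z|\le50\}\cup\{\re z\le0,\ |z|\ge R\}.
$$
Hence $\|B(A_0-z)^{-1}\|\le1/25$ on $\Omega$. So $\Omega$ lies in the resolvent set of $A_0+tB$
for $0\le t\le1$, and $T_0:=A_0+B$ satisfies
$$
\|(T_0-z)^{-1}\|\le\frac4{\max\{100,|z|\}},\qquad z\in\Omega .
$$
Continuity of Riesz projections in $t$ gives $N(0,\Spec(T_0))=N(0,A)$.

Put $Q(z):=K(T_0-z)^{-1}$ and $D(z):=\det(I-Q(z))$, so that $T-z=(I-Q(z))(T_0-z)$. On $\Omega$ we
have $\|Q\|\le4$ and $|D|\le5^m$. If in addition $|z|\ge800$, then $\|Q\|\le1/2$ and
$|D|\ge2^{-m}$, and $\im\operatorname{tr}\log(I-Q)$ is a continuous branch of $\arg D$ of modulus
at most $\pi m/6$. In particular, $T$ has finitely many eigenvalues in $\re z\le50$, and the rest
of (i) follows.

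If $m=0$, then $T=T_0$ and (ii) is proved. Let $m\ge1$, and choose $\eta\in(0,1)$ so that $T$ has
no eigenvalues with $0<\re z\le\eta$. The order of $D$ at any point is the algebraic multiplicity
of that point for $T$ minus its multiplicity for $T_0$ \cite[Theorem IV.6.2]{Kat}. Therefore
$2\pi\big(N(0,\Spec(T))-N(0,A)\big)$ is the increment of $\arg D$ along the boundary of
$\{|z|<R,\ \re z<\eta\}$. The part of this contour outside the segment
$\Sigma:=[\eta-800i,\eta+800i]$ contributes at most $\pi m/3$ in modulus.

Let $z_0:=\eta+800i$ and $\theta:=\arg D(z_0)$. The function
$$
e^{-i\theta}D(z)+e^{i\theta}\,\overline{D(2\eta-\bar z)}
$$
is holomorphic in the strip $\Pi:=\{|\re z-\eta|<40\}$. Its modulus is at most $2\cdot5^m$ in
$\Pi$ and at least $2\cdot2^{-m}$ at $z_0$. Map $\Pi$ conformally onto the unit disk, sending $z_0$
to $0$. Jensen's formula shows that the function has $O(m)$ zeros on $\Sigma$, with an absolute
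implied constant. On $\Sigma$ it equals $2\re(e^{-i\theta}D)$, so $\arg D$ changes by at most $\pi$
on each of the pieces into which these zeros divide $\Sigma$. This proves (ii).

Since $Q$ has rank at most $m$, one has $\|D(I-Q)^{-1}\|\le(1+\|Q\|)^m$. Thus $|FD|\le5^m$ in
$\Pi$, and $\log^+|F|\le m\log5+\log^-|D|$. After the same conformal mapping, the means of
$\log^-|D|$ over circles centred at $0$ are at most $m\log10$, because $|D|\le5^m$ and
$|D(z_0)|\ge2^{-m}$. Poisson's inequality for the subharmonic function $\log^+|F|$ now gives (iii).
\end{proof}

The factor in front of $\nu$ in \eqref{count} can be reduced to $2$ by widening the interval.

\begin{lemma}\label{two}
Let $C\ge1$, $w>0$ and $h\ge3\lceil C\rceil w$. If $|N(t,\Lambda)-N(t,A)|\le C\nu(t,w)$ for
$|t-r|\le h$, then $|N(r,\Lambda)-N(r,A)|\le2\nu(r,h)$.
\end{lemma}

\begin{proof}
The interval $[r-h,r]$ contains $\lceil C\rceil$ disjoint closed intervals of length $2w$. The
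centre $t$ of one of them satisfies $C\nu(t,w)\le\nu(r,h)$. Hence
$$
N(r,A)-N(r,\Lambda)\le\big(N(r,A)-N(t,A)\big)+\big(N(t,A)-N(t,\Lambda)\big)\le2\nu(r,h).
$$
The opposite difference is estimated in the same way, using $[r,r+h]$.
\end{proof}

For a bounded function $f$ on the unit circle $\mathbb T$, let $T_n(f)$ be the Toeplitz matrix
obtained by compressing multiplication by $f$ in $L^2(\mathbb T)$ to the span of
$1,z,\dots,z^{n-1}$. Lebesgue measure on $\mathbb T$ is normalised to have mass $1$.

\begin{lemma}\label{concave}
If $\varphi$ is a gauge and $G\ge0$ is bounded, then $T_n(\varphi\circ G)\le2\varphi(T_n(G))$.
\end{lemma}

\begin{proof}
By concavity, $\varphi(r)=\varphi(0)+\int\min\{r,t\}\,d\mu(t)$ with a positive measure $\mu$ on
$(0,\infty)$. The function $\psi(r):=\varphi(0)+\int\frac{rt}{r+t}\,d\mu(t)$ satisfies
$\psi\le\varphi\le2\psi$. The inverse of a compression of a positive definite operator does not
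exceed the compression of its inverse, so $(T_n(G)+t)^{-1}\le T_n((G+t)^{-1})$. Since
$\frac{rt}{r+t}=t-\frac{t^2}{r+t}$, we get $T_n(\psi\circ G)\le\psi(T_n(G))$, and the lemma follows.
\end{proof}

The next lemma provides the building blocks. A Toeplitz matrix with an analytic symbol is
triangular and has just one eigenvalue, yet it is almost Hermitian if the symbol takes values in a
thin neighbourhood of the real line. This device is used by E. Shargorodsky \cite[Lemma 2.2]{S},
and Kahan's example \cite{K1} is of the same kind. Here we have to control every eigenvalue of the
Hermitian part, and the size of the perturbation near each of them.

\begin{lemma}\label{block}
Let $\varphi$ be a gauge, and let $\eta_0,\dots,\eta_J$ be a monotone sequence of positive numbers
such that
\begin{equation}\label{eta}
\varphi(\eta_j)\le\eta_j/16\quad(j\le J),\qquad|\eta_{j+1}-\eta_j|\le\varphi(\eta_j)\quad(j<J).
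\end{equation}
Let $A'$ be the diagonal matrix of order $n=2^{J+1}-1$ whose $k$-th entry is $\eta_l$ for
$2^l\le k<2^{l+1}$. If $|\lambda_k-\eta_J|\le M\varphi(\eta_J)$ for $k=1,\dots,n$, then there is a
matrix $V$ such that
$$
\|V\|\le c_1(1+M),\qquad\Spec\big(A'+V\varphi(A')\big)=\{\lambda_1,\dots,\lambda_n\}.
$$
\end{lemma}

\begin{proof}
Put $\eta_j:=\eta_J$ for $j>J$, and $e_j:=\varphi(\eta_j)$. By \eqref{gauge} and \eqref{eta},
$3/4\le e_{j+1}/e_j\le4/3$. Define
$$
\zeta(z):=1+n(1-z),\qquad
g(z):=\eta_0+\sum_{i=0}^{J-1}(\eta_{i+1}-\eta_i)\,\frac{\zeta(z)}{\zeta(z)+2^i}.
$$
In the closed unit disk $\re\zeta\ge1$. Hence $g$ is analytic there and
$|\zeta+2^i|\ge\max\{|\zeta|,2^i\}$. Define the integer $j=j(z)\ge0$ by
$2^j\le|\zeta(z)|<2^{j+1}$. Then
\begin{equation}\label{gest}
|g(z)-\eta_j|\le\sum_{i<j}e_i2^{i-j}+\sum_{i\ge j}e_i2^{j+1-i}\le2e_j+6e_j=8e_j .
\end{equation}
In particular, $G:=\re g$ satisfies $G\ge\eta_j/2$, and so
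\begin{equation}\label{eG}
e_{j(z)}\le2\varphi(G(z)).
\end{equation}
We will also use the identity
\begin{equation}\label{zeta}
|\zeta(z)|^2=1+n(n+1)|1-z|^2,\qquad z\in\mathbb T .
\end{equation}

\emph{The eigenvalues of $X:=T_n(G)$.} Let $\sigma=1$ if $(\eta_j)$ is non-decreasing and
$\sigma=-1$ otherwise. Number the eigenvalues of $X$ so that
$\sigma x_1\le\dots\le\sigma x_n$. We claim that
\begin{equation}\label{xk}
|x_k-\eta_l|\le500e_l,\qquad2^l\le k<2^{l+1}.
\end{equation}
By \eqref{gest} and \eqref{eta}, $|G-\eta_l|\le12(4/3)^{|j-l|}e_l$. By \eqref{gauge} and
\eqref{eta}, both sequences $\eta_j\pm8e_j$ are monotone in the same direction as $(\eta_j)$.
So \eqref{gest} also gives $\sigma(G-\eta_l)\le8e_l$ where $j\le l$, and
$\sigma(G-\eta_l)\ge-8e_l$ where $j\ge l$. Together these estimates yield
\begin{equation}\label{sandwich}
-12e_l(1+q)\le\sigma(G-\eta_l)\le12e_l\big(1+4^{-l}|\zeta|^2\big)\quad\mbox{on }\mathbb T,
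\end{equation}
where $q(z):=(4/3)^{l-j(z)}$ if $j(z)<l$, and $q(z):=0$ otherwise.

The tridiagonal matrix $T_n(|1-z|^2)$ has the eigenvalues $4\sin^2\frac{\pi k}{2(n+1)}$. By
\eqref{zeta}, the $k$-th smallest eigenvalue of $T_n(|\zeta|^2)$ is at most $1+\pi^2k^2$. The
min-max principle and \eqref{sandwich} give
$\sigma(x_k-\eta_l)\le12(2+4\pi^2)e_l\le500e_l$.

On the set where $j(z)=i$ one has $|1-z|<2^{i+1}/n$, so this set has measure at most $2^i/n$.
Consequently
$$
\operatorname{tr}T_n(q)\le\sum_{i<l}(4/3)^{l-i}2^i\le2^{l+1}\le2k .
$$
Since $T_n(q)\ge0$, its $k$-th largest eigenvalue is at most $2$. Now \eqref{sandwich} gives
$\sigma(x_k-\eta_l)\ge-36e_l$, and \eqref{xk} is proved.

\emph{A triangular matrix with the required spectrum.} Put
$$
W:=T_n(1-z),\qquad\Delta:=\diag\{\lambda_k-g(0)\}_{k=1}^n,\qquad T:=T_n(g)+W\Delta W .
$$
The matrices $T_n(g)$ and $W$ are lower triangular, with constant diagonals $g(0)$ and $1$.
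Hence $\Spec(T)=\{\lambda_1,\dots,\lambda_n\}$. As $j(0)=J+1$, \eqref{gest} gives
$\|\Delta\|\le(M+8)e_J$.

On $\mathbb T$ one has $|1-z|\le\min\{2,|\zeta|/n\}\le2\min\{1,2^{j-J}\}$. Therefore, by
\eqref{gest} and \eqref{eG},
$$
e_J|1-z|^2\le4e_j\le8\varphi(G),\qquad|\im g|\le8e_j\le16\varphi(G).
$$
Let $Y:=T_n(\varphi\circ G)$. Both $\|Wu\|^2$ and $\|W^*u\|^2$ are at most
$\int_{\mathbb T}|1-z|^2|u|^2$. So $E:=T-X=iT_n(\im g)+W\Delta W$ satisfies
$$
|(Eu,v)|\le(80+8M)\,(Yu,u)^{1/2}(Yv,v)^{1/2}.
$$
By Lemma \ref{concave}, the matrix $V_0:=\varphi(X)^{-1/2}E\,\varphi(X)^{-1/2}$ has norm at most
$160+16M$. Moreover, $T$ is similar to
$$
\varphi(X)^{-1/2}\,T\,\varphi(X)^{1/2}=X+V_0\varphi(X).
$$
After a unitary change of basis, $X=\diag\{x_k\}$. By \eqref{xk}, \eqref{eta} and \eqref{gauge},
$\|(X-A')\varphi(A')^{-1}\|\le500$ and $\|\varphi(X)\varphi(A')^{-1}\|\le33$. Thus
$$
V:=\big(X-A'+V_0\varphi(X)\big)\varphi(A')^{-1}
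$$
has the required properties.
\end{proof}

\begin{lemma}\label{infinite}
Let $(\eta_j)_{j\ge0}$ increase to infinity and satisfy \eqref{eta} for all $j$. Let $A'$ be the
diagonal operator in $\ell^2$ whose $k$-th entry is $\eta_l$ for $2^l\le k<2^{l+1}$. Then there is
an operator $V$ with $\|V\|\le c_1$ and $\Spec(A'+V\varphi(A'))=\emptyset$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{block} with all $\lambda_k$ equal to $\eta_J$, and extend the resulting matrix by
zero to an operator $V_J$ in $\ell^2$. Then $\|V_J\|\le c_1$ and
$\Spec(A'+V_J\varphi(A'))\subset[\eta_J,\infty)$. Pass to a subsequence along which $V_J$ converges
weakly to an operator $V$.

Let $R:=(A'+t)^{-1}$ and $Q:=\varphi(A')R$, where $t>0$ is so large that $c_1\|Q\|\le1/2$. Both
operators are positive and compact, and
$$
\big(A'+V_J\varphi(A')+t\big)^{-1}=R\sum_{k\ge0}(-V_JQ)^k .
$$
Multiplication by compact operators on both sides turns weak convergence into norm convergence.
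Writing $Q=Q^{1/2}Q^{1/2}$, we see that each term of the series converges in norm. Hence the
resolvents converge in norm to $(A'+V\varphi(A')+t)^{-1}$. Their spectral radii are at most
$1/\eta_J$, and the spectral radius is continuous on compact operators. So the limit is
quasinilpotent, which means that $A'+V\varphi(A')$ has empty spectrum.
\end{proof}

It remains to explain how the spectrum of $A$ is cut into such blocks. Let $\mathcal I$ be
$\mathbb N$ or $\{1,\dots,n\}$, and let $\mathbb Z_+=\{0,1,\dots\}$. Consider non-decreasing maps
$$
\alpha:\mathcal I\to\mathbb Z_+,\qquad\beta:\mathcal I\to\mathbb Z_+\cup\{\infty\}
$$
such that all the numbers $m_k:=\#\alpha^{-1}(k)$ are finite. We call $\alpha(i)$ the \emph{level}
of $i$. We say that $i$ \emph{jumps over} $k$ if $k$ lies strictly between $\alpha(i)$ and
$\beta(i)$.

A set $E\subset\mathcal I$ is a \emph{chain} if, for some $k_0$, $\sigma=\pm1$ and
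$J\in\mathbb Z_+\cup\{\infty\}$, it consists of exactly $2^j$ indices of level $k_0+\sigma j$ for
each integer $j$ with $0\le j\le J$. If $J<\infty$, we call $k_0+\sigma J$ the \emph{end} of $E$.
A single index is a chain, and an infinite chain must have $\sigma=1$.

\begin{lemma}\label{chains}
Suppose that, for each $k$, at most $m_k/4$ indices jump over $k$. Then one can partition
$\mathcal I$ into chains, and $\{i:\beta(i)<\infty\}$ into sets $E'$, one for each finite chain
$E$, so that $\#E'=\#E$ and $\beta(i)$ differs from the end of $E$ by at most $2$ for all $i\in E'$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of all $k$ for which some $i$ has $\alpha(i)<k$ and $\beta(i)>k+1$.
If $k\in\mathcal R$, then by monotonicity every index of level $k$ has $\beta>k+1$. For each
maximal interval of integers $[u,v]\subset\mathcal R$, where $v\le\infty$, put
$$
\mathcal G:=\{i:\ \alpha(i)=u-1,\ \beta(i)>u\}\cup\{i:\ u\le\alpha(i)\le v\}.
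$$
We call these sets groups. They are disjoint, their elements satisfy $\beta\ge\alpha+2$, and every
index with $\beta\ge\alpha+3$ belongs to one of them. If $v<\infty$, then $\beta\le v+2$ on
$\mathcal G$, because $v+1\notin\mathcal R$.

We construct both partitions inside a given group $\mathcal G$. For an integer $k\in[u-1,v]$, let
$p_k$ and $t_k$ be the numbers of $i\in\mathcal G$ with $\alpha(i)=k$ and with $\beta(i)=k$
respectively. An index of level $k-1$ in $\mathcal G$ jumps over $k$, so
$$
p_{k-1}\le m_k/4=p_k/4,\qquad u\le k\le v .
$$
It follows that $t_k\le\sum_{j<k}p_j\le p_k/2$. Choose $t_k$ indices of level $k$ in $\mathcal G$,
make each of them a one-element chain, and match these chains with the $t_k$ indices having
$\beta=k$.

There remain $p_k':=p_k-t_k$ indices of level $k$. For $k\ge u$,
$$
p_k'\ge p_k/2\ge2p_{k-1}\ge2p_{k-1}' .
$$
Start a chain at each remaining index of level $u-1$. At each subsequent level $k\le v$, use
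$2p_{k-1}'$ of the remaining indices to continue the existing chains, and start a new chain at
each of the others. If $v=\infty$, all these chains are infinite, and every $i\in\mathcal G$ with
$\beta(i)<\infty$ has already been matched. If $v<\infty$, all these chains end at $v$. Their total
size equals the number of unmatched $i\in\mathcal G$, and all such $i$ have
$\beta(i)\in\{v+1,v+2\}$. We distribute them among the chains in any way that respects the sizes.

Indices with $\beta\le\alpha-3$ are treated by the mirror image of this construction. It starts
from the set $\mathcal R'$ of all $k$ for which some $i$ has $\alpha(i)>k$ and $\beta(i)<k-1$. For
$k\in\mathcal R'$ one has $0<m_k\le m_{k-1}/4$, so every interval in $\mathcal R'$ is finite. The
resulting groups consist of indices with $\beta\le\alpha-2$, and hence are disjoint from the
previous ones.

An index $i$ that lies in no group has $|\beta(i)-\alpha(i)|\le2$. For it we take $E=E'=\{i\}$.
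\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{Main}]
\emph{Necessity.} Let $B=V\delta(A)$, fix $b>\|V\|$, and put $h(r):=b\delta(r)$. Choose $r_0>0$ so
that $h(r)\le r/100$ for $r\ge r_0$. By \eqref{gauge}, $\delta(a)\le\delta(r)(1+|a-r|/r)$ for all
$a\ge0$. Hence \eqref{relb} holds with $h=h(r)$ for every $r\ge r_0$. Parts (i) and (ii) of
Proposition \ref{direct} give \eqref{strip} and \eqref{count}.

\emph{Sufficiency.} By \eqref{count}, $N(r,\Lambda)$ is finite for all $r$. Enumerate $\Lambda$ so
that $\re\lambda_1\le\re\lambda_2\le\cdots$. If $\Lambda$ is finite or empty, set
$\lambda_i:=+\infty$ for $i>\#\Lambda$.

Put $\varphi:=25C^2\delta$. Choose $\xi_0$ so large that $\varphi(\xi_0)\le\xi_0/16$ and
\eqref{count} holds for $r\ge\xi_0$. We first prove the following statement.
\begin{quote}
$(*)$ Let $r\ge\xi_0$, and let the interval $\mathcal J:=(r,r+\varphi(r)]$ contain $m$ eigenvalues
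of $A$. Then there are at most $m/4$ indices $i$ for which $a_i$ and $\re\lambda_i$ lie outside
$\mathcal J$ and on opposite sides of it.
\end{quote}
Both sequences $(a_i)$ and $(\re\lambda_i)$ are non-decreasing. So, for every $t\in\mathcal J$, the
number of such indices is at most
$$
|N(t,\Lambda)-N(t,A)|\le C\nu\big(t,2C\delta(r)\big).
$$
The interval $\mathcal J$ contains $\lceil4C\rceil$ disjoint closed intervals of length
$4C\delta(r)$. One of them contains at most $m/(4C)$ eigenvalues. Taking its centre as $t$, we
obtain $(*)$.

Now define
$$
d_k:=\varphi(\xi_k),\qquad\xi_{k+1}:=\xi_k+d_k,\qquad k\ge0,
$$
and put $I_0:=(-\infty,\xi_1]$ and $I_k:=(\xi_k,\xi_{k+1}]$ for $k\ge1$. Then $\xi_k\to\infty$,
$d_k\le\xi_k/16$ and $d_k\le d_{k+1}\le\frac{17}{16}d_k$. Define $\alpha$ and $\beta$ by
$a_i\in I_{\alpha(i)}$ and $\re\lambda_i\in I_{\beta(i)}$, with $\beta(i)=\infty$ if
$\lambda_i=+\infty$. No index jumps over $0$, so $(*)$ shows that Lemma \ref{chains} applies.

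There is a constant $M$ such that, for all $k\in\mathbb Z_+$,
\begin{equation}\label{M}
\begin{aligned}
&|a_i-\xi_k|\le Md_k\ \mbox{ and }\ d_k\le M\delta(a_i)&&\mbox{if }\alpha(i)=k,\\
&|\lambda_i-\xi_k|\le Md_k&&\mbox{if }\beta(i)=k.
\end{aligned}
\end{equation}
Indeed, $M=25C^2$ works for $k\ge1$ by \eqref{gauge} and \eqref{strip}, while $k=0$ involves only
finitely many indices.

Fix an orthonormal eigenbasis of $A$. The partition into chains gives an orthogonal decomposition
$A=\bigoplus_EA_E$. For a chain $E$, let $A_E'$ be obtained from $A_E$ by replacing each $a_i$ with
$\xi_{\alpha(i)}$. The numbers $\eta_j:=\xi_{k_0+\sigma j}$ satisfy \eqref{eta}. So, after
reordering the basis, $A_E'$ has the form required in Lemma \ref{block} or in Lemma
\ref{infinite}.

If $E$ is finite and ends at $k$, then $|\lambda_i-\xi_k|\le(2M+3)d_k$ for all $i\in E'$. Lemma
\ref{block} gives $V_E$ with $\|V_E\|\le c_1(2M+4)$ such that
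$$
T_E:=A_E'+V_E\varphi(A_E')
$$
has the spectrum $\{\lambda_i:\ i\in E'\}$. If $E$ is infinite, Lemma \ref{infinite} gives $V_E$
with the same bound such that $T_E$ has empty spectrum. In both cases, \eqref{M} shows that
$T_E=A_E+U_E\delta(A_E)$ with
\begin{equation}\label{UE}
\|U_E\|\le M^2+c_1M(2M+4).
\end{equation}
Hence $B:=\big(\bigoplus_EU_E\big)\delta(A)$ is $\delta$-subordinate, and $A+B=\bigoplus_ET_E$.
This operator has compact resolvent, and each of its root subspaces is the direct sum of the
corresponding root subspaces of the $T_E$. Since the sets $E'$ partition the indices of $\Lambda$,
we conclude that $\Spec(A+B)=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Matrix}]
If $\Spec(A+B)=\Lambda$ and $h>\|B\|$, then \eqref{relb} holds for all real $r$. Proposition
\ref{direct} and Lemma \ref{two}, in which we may take $C=c_0\ge1$, give
$\rho(A,\Lambda)\le300\lceil c_0\rceil h$.

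Conversely, let $h>\rho(A,\Lambda)$. After scaling, $h=1$. Then \eqref{strip} and \eqref{count}
hold for all $r$ with $\delta=1$ and $C=2$. Repeat the proof of sufficiency with
$\mathcal I=\{1,\dots,n\}$, $\varphi=100$ and $\xi_0=1600$. By adding a real constant to $A$ and to
$\Lambda$, we may assume that no $a_i$ and no $\re\lambda_i$ lies in $I_0$. Then \eqref{M} holds
with $M=100$, and \eqref{UE} bounds $\|B\|$ by an absolute constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
(a) If the empty list satisfies \eqref{count}, then $(*)$ gives $N(r+\varphi(r),A)\ge5N(r,A)$ for
large $r$. Conversely, the inequality in (a) implies $N(r,A)\le\nu(r,C\delta(r))$, so the empty
list satisfies \eqref{count}.

(b) For any sequence $0<t_1<t_2<\cdots$ tending to infinity,
$$
\delta(r):=1+\sum_{k\ge1}2^{-k}\min\{r,t_{k+1}\}
$$
is a gauge, and $\delta(r)\ge2^{-k}r$ on $[t_k,t_{k+1}]$.

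If $S$ is compact, choose $t_k$ so that $\|S\mathbf 1_{[t_k,\infty)}(A)\|\le4^{-k}$. Summing over
the intervals $[t_k,t_{k+1})$, we see that $SA\delta(A)^{-1}$ is bounded. Thus $\Spec((I+S)A)$
satisfies \eqref{strip} and \eqref{count}. Since $\delta(r)=o(r)$, the conditions in (b) follow
with the help of Lemma \ref{two}.

Conversely, suppose these conditions hold. Choose $t_k$ so that they hold with
$\varepsilon=2^{-k}$ for $r\ge t_k$ and for $\re\lambda\ge t_k$. Then \eqref{strip} and
\eqref{count} hold for the above gauge. Theorem \ref{Main} provides $B=V\delta(A)$, and
$S:=V\delta(A)A^{-1}$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Complete}]
Suppose \eqref{expo} holds. Define $\varphi$, $\xi_k$ and $I_k$ as in the proof of Theorem
\ref{Main}, with $\xi_0$ large. Then $s(\xi_{k+1})-s(\xi_k)\ge25C^2/2$. For $k\ge1$, apply
\eqref{expo} at the centre of $I_k$. It shows that $I_k$ contains at least $e^{25Ck/2}\ge2^k$
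eigenvalues of $A$. So there is an infinite chain $E$. Replace $A_E$ by an operator $T_E$ with
empty spectrum as above, and leave the rest of $A$ unchanged. All root vectors of the resulting
operator are orthogonal to the subspace in which $A_E$ acts.

For the converse we use the classical Phragm\'en--Lindel\"of argument (cf.\ \cite[Chapter V]{GK}).
Let $h(r)=b\delta(r)$ and $r_0$ be as in the proof of necessity in Theorem \ref{Main}. Suppose a
unit vector $f$ is orthogonal to all root vectors of $T=A+B$. Choose a unit vector $u$ such that
$F(z):=((T-z)^{-1}u,f)$ is not identically zero. The principal parts of the resolvent have their
ranges in the root subspaces, so $F$ is entire. By Proposition \ref{direct}(i), $F(z)\to0$ as
$z\to-\infty$, and $F$ is bounded on
$$
\{\re z\le r_0\}\cup\{\re z\ge r_0,\ |\im z|\ge2h(\re z)\}.
$$
Multiply $F$ by a positive constant so that $|F|\le1$ on this set, and put
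$$
\mu(r):=\max_{\re z\le r}\log^+|F(z)|.
$$
By Liouville's theorem, $\mu(r)>0$ for large $r$. For such $r$ the maximum is attained at a point
$z_r$ with $\re z_r=r$ and $|\im z_r|\le2h(r)$.

On the circle $|z-z_r|=20h(r)$, the function $\log^+|F|$ vanishes unless $|\im z|\le4h(r)$. So it
vanishes on more than half of the circle, and the mean value inequality gives
$$
\mu\big(r+20h(r)\big)\ge2\mu(r).
$$
Since $s(r+20h(r))\le s(r)+20b$, iteration yields $\mu(r)\ge c'\,2^{s(r)/(20b)}$ for large $r$,
with some $c'>0$. On the other hand, Proposition \ref{direct}(iii) gives
$\mu(r)\le c_0\nu(r,100h(r))+O(1)$. As $s(r)\to\infty$, \eqref{expo} follows.
\end{proof}

\section{Concluding remarks}

Let $a_k=(\log(k+2))^q$ with $q>0$, and let $0\le p<1$. By Corollary \ref{Cor}(a), the spectrum of
$A$ can be removed by a $p$-subordinate perturbation exactly when $q\le1/(1-p)$. For larger $q$,
Theorem \ref{Complete} shows that every such perturbation has a complete system of root vectors.

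For irregular spectra the two criteria differ. Let each $k\in\mathbb N$ be an eigenvalue of $A$,
with multiplicity $4^k$ if $k$ is a perfect square and $2^k$ otherwise. Then some bounded
perturbation of $A$ has an incomplete system of root vectors, but every bounded perturbation has
an eigenvalue.

If the condition in Corollary \ref{Cor}(a) fails, the set $\mathcal R$ in the proof of Lemma
\ref{chains} contains no infinite interval. The operator constructed in Theorem \ref{Main} is then
an orthogonal sum of matrices, and its root vectors are complete. If that condition holds, the
construction may use infinite chains, and completeness is lost.

\medskip
{\bf Question:} {\it In the latter case, which of the lists in Theorem \ref{Main} are spectra of
perturbations with a complete system of root vectors?}
\medskip

Both the estimate \eqref{count} and the decomposition into chains rely on the order of the real
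line.

\medskip
{\bf Question:} {\it Is there a dimension-free description, analogous to Theorem \ref{Matrix}, of
the distance from a normal matrix to the matrices with a prescribed spectrum?}

\end{document}
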